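\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Examples}[equation]{Examples}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathtt{sgn}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Endomorphisms of almost every Specht module]{On the endomorphism algebra of almost every Specht module}
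\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $2$ almost every Specht module has a very large endomorphism algebra: for all but a proportion $O(r^{-1/2})$ of the partitions of $r$, its dimension is at least $e^{c\sqrt r}$. The same bound holds in every characteristic $p>0$ for the self-extension group of degree $p-2$, and for odd $p$ it is sharp up to the constant $c$. In particular, almost every Specht module in characteristic $3$ has non-split self-extensions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$, and $\Sp(\lambda)$ is the Specht module for the symmetric group $\Sy_r$ labelled by a partition $\lambda$ of $r$. James proved that $\Sp(\lambda)$ has only scalar endomorphisms if $p$ is odd or if the parts of $\lambda$ are distinct \cite[Corollary 13.17]{J}. For $p=2$, this covers a vanishing proportion of all partitions.

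For the remaining partitions, information has come one family at a time. Murphy treated the hooks \cite{M}. Further decomposable Specht modules were found by Dodge and Fayers \cite{DF} and by Donkin and Geranios \cite{DG}. Bessenrodt, Bowman and Sutton decomposed those with $2$-separated labels for the complex Hecke algebra at $-1$ \cite{BBS}, and Hemmer has recently shown that only hooks admit a trivial summand \cite{H}. In the opposite direction, Geranios and Higgins proved that $\Sp(a,m-1,\ldots,2,1^b)$ has only scalar endomorphisms when $a-m\equiv b \pmod 2$ \cite{GH}. They single out the dimension of $\End_{\kk\Sy_r}(\Sp(\lambda))$ as one of the two main open problems on this subject. All these families are very thin, and they leave open whether non-scalar endomorphisms are the exception or the rule.

We show that they are the rule, and that there are a great many of them. There is a constant $c>0$ such that, when $p=2$,
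\begin{equation}\label{intro}
\dim\End_{\kk\Sy_r}(\Sp(\lambda))\geq e^{c\sqrt r}
\end{equation}
for all but a proportion $O(r^{-1/2})$ of the partitions $\lambda$ of $r$. Thus the typical dimension exceeds a fixed positive power of the number of partitions of $r$, and the Specht modules with only scalar endomorphisms have density zero.

This is the case $p=2$ of a statement about all primes (Theorem~\ref{main}). Kleshchev and Nakano showed that $\Ext^i_{\kk\Sy_r}(\Sp(\lambda),\Sp(\lambda))=0$ for $0<i<p-2$ \cite{KN}. We prove that the group of degree $p-2$ satisfies the bound \eqref{intro} for almost all $\lambda$. For odd $p$ we also prove an upper bound $e^{C\sqrt r}$, valid for every $\lambda$. When $p=3$ it follows that almost every Specht module has self-extensions, although the irreducible ones have none \cite[Theorem D]{GKM}. The new point here is that they are typical; we make no claim to the first example.

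We do not obtain a closed formula, nor a matching upper bound for $p=2$. We also do not decide whether the typical Specht module decomposes. The theorem does show that James' method of proving indecomposability, by showing that all endomorphisms are scalar, can succeed only on a set of density zero.

As in \cite{GH}, we describe an endomorphism of $\Sp(\lambda)$ by matrices with row sums $\lambda$ and column sums $\lambda'$. Adding $p$ to the top left entry of such matrices turns certain homomorphisms between Weyl modules into non-zero classes of degree $p-2$. These homomorphisms carry $p$ nodes from the first row of $\lambda$ to its first column. We build them in stages along the rim, using the theorem of Carter and Payne \cite{CP} for long distances and three explicit constructions for short ones. One of the three doubles the dimension, and a typical rim has room for it a constant times $\sqrt r$ times. The first large homomorphism spaces between Weyl modules are due to Dodge \cite{Dod} and Lyle \cite{L}. Our doubling step is close in spirit to Lyle's two-dimensional spaces for partitions with five rows, and our concatenation lemma is a variant of her gluing by row removal, in which the two pieces share a row.

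Section~\ref{s.prel} fixes notation and lists the results we quote. Section~\ref{s.end} passes from Weyl modules to Specht modules, and Section~\ref{s.weyl} constructs the homomorphisms. In Section~\ref{s.main} we assemble them and count.

\section{Preliminaries}\label{s.prel}

\subsection{Combinatorics}

Let $\lambda$ be a partition with $\ell=\ell(\lambda)$ parts and transpose $\lambda'$. We write $\trianglelefteq$ for the dominance order, $\epsilon_i$ for the $i$th unit vector, and $P(r)$ for the number of partitions of $r$. The \emph{gap sequence} of $\lambda$ is $g(\lambda)=(g_1,\ldots,g_\ell)$, where $g_i=\lambda_i-\lambda_{i+1}$. Any finite sequence of non-negative integers with positive last term is the gap sequence of a unique partition. An \emph{occurrence} of a partition $\sigma$ in $\lambda$ is a block of consecutive terms of $g(\lambda)$ equal to $g(\sigma)$.

If $\lambda_i-\lambda_{i+1}\geq p$, the last $p$ nodes of row $i$ form the \emph{strip} $H_i$ of $\lambda$. If $\lambda'_j-\lambda'_{j+1}\geq p$, the last $p$ nodes of column $j$ form the \emph{strip} $V_j$. Their \emph{colours} are the classes
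\[
\col(H_i)=\lambda_i-i,\qquad \col(V_j)=\lambda'_j-j\qquad\text{in }\mathbb Z/p^2\mathbb Z .
\]

\subsection{Representations of general linear groups}

Let $G=\GL_n(\kk)$ with $n\geq r$, and let $E$ be its natural module. Let $U$ and $U^-$ be the upper and lower unitriangular subgroups. We write $X_i^{(t)}\in\Dist(U)$ and $Y_i^{(t)}\in\Dist(U^-)$ for the divided powers of the simple root vectors. The $\gamma$-weight space of a module $N$ is $N^\gamma$, and a weight vector is \emph{primitive} if it is fixed by $U$.

For a partition $\beta$ we have the induced module $\nabla(\beta)$ and the Weyl module $\Delta(\beta)$, with highest weight vector $v_\beta$. Evaluation at $v_\beta$ identifies $\Hom_G(\Delta(\beta),N)$ with the space of primitive vectors in $N^\beta$. The following facts are known.

\begin{Proposition}\label{known}
Let $\alpha$ and $\beta$ be partitions of $s\leq n$.
\begin{enumerate}
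\item $\Hom_G(\Delta(\alpha),\Delta(\beta))\cong\Hom_G(\Delta(\beta'),\Delta(\alpha'))$.
\item Suppose that $\alpha=\beta-t\epsilon_i+t\epsilon_j$ with $i<j$ and $0<t<p^e$, and that $\beta_i-\beta_j+j-i\equiv t\pmod{p^e}$. Then $\Hom_G(\Delta(\alpha),\Delta(\beta))\neq0$.
\item Let $L$ be a standard Levi subgroup. As an $L$-module, $\Delta(\beta)$ has a Weyl filtration. The $L$-submodule generated by $v_\beta$ is the Weyl module $\Delta_L(\beta)$, and it is the sum of the $\Delta(\beta)^\gamma$ with $\beta-\gamma$ in the root lattice of $L$.
\item If $\gamma=\sum_i m_i(\epsilon_i-\epsilon_{i+1})$ with $0\leq m_i\leq\beta_i-\beta_{i+1}$, then $Z\mapsto Zv_\beta$ is a bijection from $\Dist(U^-)^{-\gamma}$ to $\Delta(\beta)^{\beta-\gamma}$.
\end{enumerate}
\end{Proposition}

Part (i) is in \cite[\S3]{Don}, part (ii) is the theorem of \cite{CP}, and for (iii) see \cite[\S II.4.24, \S II.5.21]{Jan}. The map in (iv) is surjective, and the two dimensions agree because they do so in characteristic $0$.

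Part (iii) gives the principle of \emph{row removal}. If $\alpha$ and $\beta$ agree outside an interval $I$ of rows, then $\Hom_G(\Delta(\alpha),\Delta(\beta))$ may be computed for $\GL_{|I|}(\kk)$ from the rows in $I$. Twisting by the determinant, we may also subtract a constant from all these rows.

\subsection{Connections with the symmetric groups}\label{ss.sym}

Let $\alpha,\beta$ be partitions of $s\leq n$. The Schur functor $f$ takes $\nabla(\alpha)\subseteq S^\alpha E$ to the inclusion of $\Sp(\alpha)$ in the permutation module $M(\alpha)$ \cite[\S6]{G}. Together with contravariant duality, it gives a map
\begin{equation}\label{schur}
\Hom_G(\Delta(\alpha),\Delta(\beta))\cong\Hom_G(\nabla(\beta),\nabla(\alpha))\longrightarrow\Hom_{\kk\Sy_s}(\Sp(\beta),\Sp(\alpha)).
\end{equation}
This map is injective, since $f\cong\Hom_G(E^{\otimes s},-)$ and $\nabla(\beta)$ is a quotient of $E^{\otimes s}$. It is bijective for odd $p$ \cite[Theorem 3.7]{CL}. Every homomorphism in its image extends to a homomorphism $M(\beta)\to M(\alpha)$, because $S^\alpha E$ is injective among polynomial modules.

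For odd $p$ and $0\leq i\leq p-3$ one has more generally $\Ext^i_{\kk\Sy_s}(\Sp(\beta),\Sp(\alpha))\cong\Ext^i_G(\nabla(\beta),\nabla(\alpha))$; see \cite[\S6]{KN} and \cite{PS}. Consequently
\begin{equation}\label{vanish}
\Ext^{p-3}_{\kk\Sy_s}(\Sp(\beta),\Sp(\alpha))=0\qquad\text{if $p$ is odd and }\beta\vartriangleleft\alpha .
\end{equation}

Put
\[
\bM(\alpha,\beta)=M(\alpha)\otimes M(\beta)\otimes\sgn,\qquad \bS(\alpha,\beta)=\Sp(\alpha)\otimes\Sp(\beta)\otimes\sgn\subseteq\bM(\alpha,\beta).
\]
Let $\Tab(\alpha,\beta)$ be the set of matrices of non-negative integers with row sums $\alpha$ and column sums $\beta$. The $\Sy_s$-orbits on pairs of tabloids correspond to the matrices $A=(a_{ij})\in\Tab(\alpha,\beta)$, where $a_{ij}$ counts the symbols in row $i$ of the first tabloid and row $j$ of the second. The stabiliser of such a pair is $\Sy_A\cong\prod_{i,j}\Sy_{a_{ij}}$. Hence $\bM(\alpha,\beta)=\bigoplus_A\bM_A$, where $\bM_A$ is induced from the sign module of $\Sy_A$, and
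\begin{equation}\label{shapiro}
\mathrm H^i(\Sy_s,\bM(\alpha,\beta))\cong\bigoplus_{A\in\Tab(\alpha,\beta)}\mathrm H^i(\Sy_A,\sgn).
\end{equation}
Call $A$ \emph{binary} if all its entries are $0$ or $1$. In that case $\Sy_A=1$, and the invariants of $\bM_A$ are spanned by $\rho[A]=\sum_{w\in\Sy_s}wx_A$, where $x_A$ is a fixed basis vector of $\bM_A$.

The diagram of $\lambda$ defines a binary matrix in $\Tab(\lambda,\lambda')$, and we write $\rho_\lambda$ for the corresponding invariant. Collecting its terms according to the second tabloid writes the first factors as polytabloids, all of which appear up to sign. The same holds with the factors interchanged. So $\rho_\lambda$ is a non-degenerate tensor in $\bS(\lambda,\lambda')$. It realises the isomorphism $\Sp(\lambda)^*\cong\Sp(\lambda')\otimes\sgn$ of \cite[Theorem 8.15]{J}, and therefore
\begin{equation}\label{extH}
\Ext^i_{\kk\Sy_r}(\Sp(\lambda),\Sp(\lambda))\cong \mathrm H^i(\Sy_r,\bS(\lambda,\lambda')).
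\end{equation}

\section{Endomorphisms and self-extensions}\label{s.end}

\begin{Definition}
For strips $D$ and $\tilde D$ of a partition $\lambda$, set
\[
d(D,\tilde D)=\dim\Hom_G\big(\Delta(\lambda\setminus D),\Delta(\lambda\setminus\tilde D)\big).
\]
\end{Definition}

Our aim in this section is to bound the dimension of \eqref{extH} in degree $p-2$ from below by $d(H_1,V_1)$. We begin with a standard calculation.

\begin{Lemma}\label{coh}
\begin{enumerate}
\item The group $\mathrm H^{p-2}(\Sy_p,\sgn)$ is one-dimensional, and corestriction maps it isomorphically onto $\mathrm H^{p-2}(\Sy_{p+1},\sgn)$.
\item Let $p$ be odd, $m\geq2$ and $i\leq p-2$. Then $\mathrm H^i(\Sy_m,\sgn)=0$ unless $i=p-2$ and $m\in\{p,p+1\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is clear for $p=2$, so let $p$ be odd. A Sylow $p$-subgroup $C$ of $\Sy_p$ has the same normaliser $N$ in $\Sy_p$ and in $\Sy_{p+1}$. Restriction identifies the cohomology of either group with $\mathrm H^*(C,\sgn)^{N}$. The group $N/C$ is generated by a $(p-1)$-cycle. This is an odd permutation, and it acts on $\mathrm H^{2j-1}(C,\kk)$ and $\mathrm H^{2j}(C,\kk)$ by $\zeta^j$, where $\zeta$ generates $\mathbb F_p^\times$. So the first invariants occur for $j=(p-1)/2$, in degree $p-2$. Restriction followed by corestriction is multiplication by $p+1$. This proves (i), and also (ii) for $m\in\{p,p+1\}$.

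For any other $m\geq2$, write $m=pw+u$ with $0\leq u<p$, so that $w\geq2$ or $u\geq2$. By the K\"unneth formula, $\mathrm H^i(\Sy_p^w\times\Sy_u,\sgn)=0$ for $i\leq p-2$. This group is normal in $(\Sy_p\wr\Sy_w)\times\Sy_u$, which has index prime to $p$ in $\Sy_m$. The Lyndon--Hochschild--Serre spectral sequence now gives (ii).
\end{proof}

\begin{Lemma}\label{binary}
Let $\alpha,\beta$ be partitions of $s\leq n$. Then $\Hom_G(\Delta(\alpha),\Delta(\beta'))$ embeds in the space of those elements of $\bS(\alpha,\beta)$ that are linear combinations of the $\rho[A]$ with $A$ binary.
\end{Lemma}

\begin{proof}
A homomorphism of Weyl modules gives $\phi:\Sp(\beta')\to\Sp(\alpha)$ by \eqref{schur}. Put $h=(\phi\otimes1\otimes1)(\rho_{\beta'})$. This is an invariant of $\bS(\alpha,\beta)$, and it determines $\phi$ since $\rho_{\beta'}$ is non-degenerate.

The map $\phi$ extends to a homomorphism $M(\beta')\to M(\alpha)$, which is a $\kk$-linear combination of homomorphisms defined over $\mathbb Z$. The invariant $\rho_{\beta'}$ is also defined over $\mathbb Z$. So $h$ is a linear combination of reductions of invariants in the integral form of $\bM(\alpha,\beta)$. If $A$ is not binary then $\Sy_A$ contains a transposition, and the integral form of $\bM_A$ has no non-zero invariants.
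\end{proof}

\begin{Proposition}\label{transfer}
Let $\lambda$ be a partition of $r$ with $\lambda_1-\lambda_2\geq p$ and $\lambda'_1-\lambda'_2\geq p$. Then
\[
\dim\Ext^{p-2}_{\kk\Sy_r}(\Sp(\lambda),\Sp(\lambda))\geq d(H_1,V_1),
\]
and the inequality is strict if $p=2$.
\end{Proposition}

\begin{proof}
Put $\alpha=\lambda-p\epsilon_1$ and $\beta=\lambda'-p\epsilon_1$, so that $\alpha=\lambda\setminus H_1$ and $\beta'=\lambda\setminus V_1$. Let $K=\Sy_{r-p}\times\Sy_p$. Inserting the symbols $r-p+1,\ldots,r$ in the first row of each tabloid defines a $K$-homomorphism $M(\alpha)\boxtimes\kk\to M(\lambda)$. It takes polytabloids to polytabloids, since each new node is alone in its column. The same holds for $\beta$ and $\lambda'$. We obtain a $K$-homomorphism
\[
\theta:\bM(\alpha,\beta)\boxtimes\sgn\longrightarrow\bM(\lambda,\lambda')
\]
that maps $\bS(\alpha,\beta)\boxtimes\sgn$ into $\bS(\lambda,\lambda')$. It also maps $\bM_A\boxtimes\sgn$ into $\bM_{\hat A}$, where $\hat A$ is obtained from $A$ by adding $p$ to $a_{11}$.

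Fix $0\neq z\in\mathrm H^{p-2}(\Sy_p,\sgn)$. For an invariant $h\in\bM(\alpha,\beta)$, define
\[
\xi(h)=\cor_K^{\Sy_r}\,\theta_*(h\times z)\in\mathrm H^{p-2}(\Sy_r,\bM(\lambda,\lambda')).
\]
If $h\in\bS(\alpha,\beta)$, then by naturality $\xi(h)$ lies in the image of $\mathrm H^{p-2}(\Sy_r,\bS(\lambda,\lambda'))$. By \eqref{extH} and Lemma~\ref{binary}, it suffices to show that the classes $\xi(\rho[A])$, with $A$ binary, are linearly independent. They lie in different summands of \eqref{shapiro}, so we need only show that each is non-zero.

Let $\Sy_{\hat A}$ be the stabiliser of the pair of tabloids underlying $\theta(x_A\boxtimes1)$. It is $\Sy_p$ or $\Sy_{p+1}$, according as $a_{11}$ is $0$ or $1$. Let $\iota:\sgn\to\bM_{\hat A}$ be the $\Sy_{\hat A}$-homomorphism with $\iota(1)=\theta(x_A\boxtimes1)$. Since $\rho[A]=\cor_1^{\Sy_{r-p}}x_A$, transitivity of corestriction gives
\[
\xi(\rho[A])=\cor_{\Sy_p}^{\Sy_r}\iota_*z=\cor_{\Sy_{\hat A}}^{\Sy_r}\,\iota_*\big(\cor_{\Sy_p}^{\Sy_{\hat A}}z\big).
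\]
The map $\cor_{\Sy_{\hat A}}^{\Sy_r}\circ\,\iota_*$ is the isomorphism of Shapiro's lemma. Hence $\xi(\rho[A])\neq0$ by Lemma~\ref{coh}(i).

If $p=2$ we also have the invariant $\rho_\lambda$. It is independent of the $\xi(\rho[A])$, because no $\hat A$ is binary.
\end{proof}

\section{Homomorphisms between Weyl modules}\label{s.weyl}

\subsection{Concatenation}

A composite of non-zero homomorphisms between Weyl modules is often zero. The next lemma gives a situation in which nothing is lost.

\begin{Lemma}\label{concat}
Let $\alpha,\mu,\beta$ be partitions of $s\leq n$, and let $1\leq j\leq n$. Suppose that $\mu_i=\beta_i$ for $i<j$ and that $\alpha_i=\mu_i$ for $i>j$. Then composition
\[
\Hom_G(\Delta(\alpha),\Delta(\mu))\otimes\Hom_G(\Delta(\mu),\Delta(\beta))\longrightarrow\Hom_G(\Delta(\alpha),\Delta(\beta))
\]
is injective.
\end{Lemma}

\begin{proof}
Let $L=\GL_j(\kk)\times\GL_1(\kk)^{n-j}$. Let $N$ be the sum of the weight spaces $\Delta(\beta)^\gamma$ with $\gamma_i=\mu_i$ for all $i>j$. This is an $L$-summand of $\Delta(\beta)$, so it has a Weyl filtration by Proposition~\ref{known}(iii). A weight $\gamma$ of $N$ satisfies
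\[
\gamma_1+\cdots+\gamma_i\leq\beta_1+\cdots+\beta_i=\mu_1+\cdots+\mu_i\qquad(i<j).
\]
So no weight of $N$ is greater than $\mu$. The filtration may therefore be arranged with all factors $\Delta_L(\mu)$ at the bottom, where they form a direct sum \cite[\S II.4.16]{Jan}. In other words, there is an injective $L$-homomorphism
\[
\kappa:\Delta_L(\mu)\otimes N^\mu\to N\qquad\text{with}\qquad\kappa(v_\mu\otimes y)=y\quad(y\in N^\mu).
\]
Now take $\phi:\Delta(\alpha)\to\Delta(\mu)$ and $\psi:\Delta(\mu)\to\Delta(\beta)$. Since $\alpha_i=\mu_i$ for $i>j$, the vector $\phi(v_\alpha)$ lies in $\Delta_L(\mu)\subseteq\Delta(\mu)$. Hence $\psi\phi(v_\alpha)=\kappa(\phi(v_\alpha)\otimes\psi(v_\mu))$. The maps $\phi\mapsto\phi(v_\alpha)$ and $\psi\mapsto\psi(v_\mu)$ are injective, so the result follows.
\end{proof}

\begin{Corollary}\label{rules}
The following hold whenever $\lambda$ has the strips that are named.
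\begin{enumerate}
\item If $D$ lies in rows $\leq j$ and $\tilde D$ lies in rows $\geq j$, then $d(D,\tilde D)\geq d(D,H_j)\,d(H_j,\tilde D)$.
\item If $D$ lies in columns $\geq j$ and $\tilde D$ lies in columns $\leq j$, then $d(D,\tilde D)\geq d(D,V_j)\,d(V_j,\tilde D)$.
\item If $i\leq j$ and $\col(H_i)=\col(H_j)$, then $d(H_i,H_j)\geq1$.
\item If $i\leq j$ and $\col(V_i)=\col(V_j)$, then $d(V_j,V_i)\geq1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (i) is Lemma~\ref{concat} with $\mu=\lambda\setminus H_j$. Part (iii) is trivial for $i=j$. For $i<j$ it is Proposition~\ref{known}(ii) with $\beta=\lambda\setminus H_j$, $t=p$ and $e=2$. Parts (ii) and (iv) follow by applying (i) and (iii) to $\lambda'$ and using Proposition~\ref{known}(i).
\end{proof}

\subsection{Changing colour and doubling}

For a weight $\gamma$, write $h_k=\gamma_k-\gamma_{k+1}$. Applying $Y_k^{(t)}$ lowers $h_k$ by $2t$ and raises $h_{k-1}$ and $h_{k+1}$ by $t$.

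\begin{Lemma}\label{rankone}
Let $v$ be a primitive vector whose weight satisfies $h_k\equiv t-1\pmod{p^e}$, where $0<t<p^e$. Then $Y_k^{(t)}v$ is primitive (possibly zero).
\end{Lemma}

\begin{proof}
For $l\neq k$, the operators $X_l^{(u)}$ commute with $Y_k^{(t)}$. For $u>t$ we have $X_k^{(u)}Y_k^{(t)}v=0$. For $1\leq u\leq t$ we have
\[
X_k^{(u)}Y_k^{(t)}v=\binom{h_k-t+u}{u}Y_k^{(t-u)}v,
\]
and the coefficient is congruent to $\binom{u-1}{u}=0$ modulo $p$. The divided powers of the simple root vectors generate $\Dist(U)$.
\end{proof}

From now on put $a=p^2+p-2$ and $b=p^2-2$. Both are at least $p$.

\begin{Proposition}\label{local}
Let $(g_1,g_2,\ldots)$ be the gap sequence of $\lambda$.
\begin{enumerate}
\item If $(g_i,g_{i+1},g_{i+2})=(a,p,b)$ and $g_{i+3}\geq p$, then $d(H_i,H_{i+3})\geq1$.
\item If $(g_i,\ldots,g_{i+3})=(a,p,p,b)$ and $g_{i+4}\geq p$, then $d(H_i,H_{i+4})\geq2$.
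\end{enumerate}
\end{Proposition}

\begin{proof}
By row removal we may assume that $i=1$. Let $c_{kl}$ be the coordinate functions on $U^-$. Let $y_k(x)\in U^-$ be the elementary matrix with entry $x$ in position $(k+1,k)$. Recall that the value of $Y_{k_1}^{(t_1)}\cdots Y_{k_q}^{(t_q)}$ on $F\in\kk[U^-]$ is the coefficient of $x_1^{t_1}\cdots x_q^{t_q}$ in $F(y_{k_1}(x_1)\cdots y_{k_q}(x_q))$.

(i) The weight $\beta=\lambda\setminus H_4$ has $(h_1,h_2,h_3)=(a,p,a)$. Put
\[
Z=Y_2^{(p-1)}Y_3^{(p)}Y_1^{(p)}Y_2 .
\]
Then $Zv_\beta$ has weight $\beta-p\epsilon_1+p\epsilon_4=\lambda\setminus H_1$. Lemma~\ref{rankone} applies to each factor in turn. Indeed, at the start $p$ divides $h_2$. After $Y_2$ we have $h_1=h_3=a+1\equiv p-1\pmod{p^2}$. After the next two factors we have $h_2=3p-2\equiv p-2\pmod p$. So $Zv_\beta$ is primitive.

The matrix $y_2(s)y_3(z)y_1(x)y_2(t)$ has $c_{21}=x$, $c_{31}=sx$, $c_{42}=zt$ and $c_{43}=z$. Hence $Z$ takes the value $1$ on $c_{21}c_{31}^{p-1}c_{42}c_{43}^{p-1}$. So $Z\neq0$, and $Zv_\beta\neq0$ by Proposition~\ref{known}(iv).

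(ii) The weight $\beta=\lambda\setminus H_5$ has $(h_1,\ldots,h_4)=(a,p,p,a)$. Put
\[
Z_1=Y_2^{(p-1)}Y_1^{(p)}Y_2,\qquad Z_2=Y_3^{(p-1)}Y_4^{(p)}Y_3 .
\]
By Lemma~\ref{rankone}, applied as in (i), $Z_1$ preserves primitivity on weights with $h_1=a$ and $p\mid h_2$. Likewise $Z_2$ preserves it on weights with $h_4=a$ and $p\mid h_3$. Moreover, $Z_1$ fixes $h_4$ and raises $h_3$ by $p$, while $Z_2$ fixes $h_1$ and raises $h_2$ by $p$. So $Z_1Z_2v_\beta$ and $Z_2Z_1v_\beta$ are both primitive of weight $\lambda\setminus H_1$. By Proposition~\ref{known}(iv), it remains to show that $Z_1Z_2$ and $Z_2Z_1$ are linearly independent.

Let $u_1=y_2(s)y_1(x)y_2(t)$ and $u_2=y_3(\tilde s)y_4(z)y_3(\tilde t)$. Both $u_1u_2$ and $u_2u_1$ have
\[
c_{21}=x,\quad c_{31}=sx,\quad c_{32}=s+t,\quad c_{43}=\tilde s+\tilde t,\quad c_{53}=z\tilde t,\quad c_{54}=z .
\]
However, $c_{42}=0$ for $u_1u_2$, whereas $c_{42}=c_{32}c_{43}$ for $u_2u_1$. Let $F=c_{21}c_{31}^{p-1}c_{43}^{p-2}c_{53}c_{54}^{p-1}$, and take coefficients of $s^{p-1}x^pt\,\tilde s^{\,p-1}z^p\tilde t$. On the pair of functions $(Fc_{32}c_{43},\,Fc_{42})$, the distribution $Z_1Z_2$ takes the values $(1,0)$, and $Z_2Z_1$ takes the values $(1,1)$.
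\end{proof}

\subsection{From rows to columns}

We still need a way to pass from a horizontal strip to a vertical one. The partition used for this was suggested by the structure of Rouquier blocks \cite{CT}, on which \cite{Dod} also relies, but we argue directly.

The \emph{boundary word} of a partition with gap sequence $(g_1,\ldots,g_\ell)$ is $1\,0^{g_1}\cdots1\,0^{g_\ell}$. Leading $0$s and trailing $1$s are immaterial. Transposition reverses the word and interchanges the two letters. Removing a rim $p$-hook amounts to exchanging a $1$ with a $0$ that stands $p$ places to its right. The hook starts at the end of the row of that $1$, and it meets the rows of the $1$s in the interval.

\begin{Definition}
For $1\leq t\leq p$, put $w_t=1\,0^{p-t}\,1^{t-1}\,0$. Let $\eta$ be the partition with boundary word $w_1w_2\cdots w_p$.
\end{Definition}

Thus $\eta=(3,1^2)$ for $p=2$, and $\eta=(6,3,2,1^3)$ for $p=3$. Transposition exchanges $w_t$ and $w_{p+1-t}$, so $\eta=\eta'$. Also $\eta_1-\eta_2=p$.

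\begin{Proposition}\label{turn}
Suppose that $\eta$ occurs in $\lambda$ in rows $i+1,\ldots,i+\ell(\eta)$, and put $t=\lambda_{i+\ell(\eta)+1}$. Then $H_{i+1}$ and $V_{t+1}$ are strips of $\lambda$, and $d(H_{i+1},V_{t+1})\geq1$.
\end{Proposition}

\begin{proof}
These rows of $\lambda$ are the rows of $\eta$, each increased by $t$. This gives the first assertion, and by row removal we may assume that $\lambda=\eta$. Put $\mu=\eta\setminus V_1$, so that $\mu'=\eta\setminus H_1$. We must show that $\Hom_G(\Delta(\mu'),\Delta(\mu))\neq0$.

For $p=2$ we have $\mu=(3)$. The product of the first three basis vectors of $E$ is a primitive vector of weight $(1^3)$ in the divided power $\Delta(3)=D^3E$.

Now let $p$ be odd. For a $p$-regular partition $\nu$, let $D^\nu$ be the simple head of $\Sp(\nu)$, and define $\mathrm m(\nu)$ by $D^\nu\otimes\sgn\cong D^{\mathrm m(\nu)}$. We recall Mullineux's rule, which was proved in \cite{FK}. The \emph{$p$-rim} of $\nu$ is a union of segments. Each segment consists of $p$ consecutive rim nodes (the last may be shorter), starting at the end of the first row not met by an earlier segment. Suppose that the $p$-rim has $s$ nodes, with $p\mid s$, and that its removal leaves $\nu^\circ$. Then $\mathrm m(\nu)$ is the unique $p$-regular partition with $s-\ell(\nu)$ parts whose $p$-rim has $s$ nodes and leaves $\mathrm m(\nu^\circ)$ on removal.

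Let $\bar w_t=0^{p+1-t}1^t$, which is $w_t$ with its end letters exchanged. The boundary word of $\mu$ is $w_1\cdots w_{p-1}\bar w_p$. So $\mu$ is $p$-regular and has $p(p-1)/2$ parts. For $t<p$, the block $w_t$ gives a rim $p$-hook that meets $t$ rows. Each of these hooks starts at the end of the row following the previous hook, and together they meet all rows. Hence they form the $p$-rim, and $s=p(p-1)=2\ell(\mu)$.

The partition $\mu^\circ$ has boundary word $\bar w_1\cdots\bar w_p$. In this word no $1$ has a $0$ standing $p$ places to its right, and transposition exchanges $\bar w_t$ and $\bar w_{p+1-t}$. So $\mu^\circ$ is a self-conjugate $p$-core. Its Specht module is simple, and therefore $\mathrm m(\mu^\circ)=(\mu^\circ)'=\mu^\circ$. Mullineux's rule now gives $\mathrm m(\mu)=\mu$.

It follows that $\Sp(\mu')\cong\Sp(\mu)^*\otimes\sgn$ has socle $D^\mu$, which is the head of $\Sp(\mu)$. So $\Hom(\Sp(\mu),\Sp(\mu'))\neq0$. Since \eqref{schur} is bijective for odd $p$, the proof is complete.
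\end{proof}

\begin{Examples}
\begin{enumerate}
\item Let $p=2$. Let $g(\lambda)$ consist of $m$ copies of $(4,2,2,2)$ followed by $(2,0,1)$. Propositions~\ref{local}(ii) and \ref{turn} and Corollary~\ref{rules}(i) give $d(H_1,V_1)\geq2^m$. So the endomorphism algebra of $\Sp(\lambda)$ has dimension at least $2^m+1$, by Proposition~\ref{transfer}.
\item For $p=3$, the module $\Sp(6,3,2,1^3)$ has a non-split self-extension.
\end{enumerate}
\end{Examples}

\section{Large endomorphism algebras}\label{s.main}

\subsection{A lower bound}

We combine the three constructions into one pattern that works for all colours. For a sequence $\mathbf y=(y_1,\ldots,y_k)$, put $\|\mathbf y\|=\sum_i(y_i+1)$. Juxtaposition and powers of sequences denote concatenation.

\begin{Definition}
Let $\mathbf u=(a,p,p,b,a,p,b)$. Let $\mathbf w=\mathbf u^{p^2}\,g(\eta)\,(x)$, where $x\in\{1,\ldots,p^2\}$ is chosen so that $\|\mathbf w\|\equiv1\pmod{p^2}$. Let $\sigma$ be the partition with $g(\sigma)=\mathbf w^{p^2}$.
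\end{Definition}

The partition $\sigma$ depends only on $p$.

\begin{Proposition}\label{lower}
Let $\lambda$ be a partition of $r$ with $\lambda_1-\lambda_2\geq p$ and $\lambda'_1-\lambda'_2\geq p$. If $\sigma$ has $m\geq1$ disjoint occurrences in $\lambda$, then
\[
\dim\Ext^{p-2}_{\kk\Sy_r}(\Sp(\lambda),\Sp(\lambda))\geq2^m .
\]
\end{Proposition}

\begin{proof}
Consider a copy of $\mathbf w$ in $g(\lambda)$ that starts in row $i$. It provides the strips $H_{i+7s}$ for $0\leq s\leq p^2$. By Proposition~\ref{local} and Corollary~\ref{rules}(i),
\begin{equation}\label{step}
d(H_{i+7s},H_{i+7s+7})\geq2\qquad(0\leq s<p^2).
\end{equation}
Passing from $s$ to $s+1$ lowers the colour by $\|\mathbf u\|$, and $\|\mathbf u\|\equiv-1\pmod p$. So every colour is taken by some $H_{i+7s}$ with $0\leq s<p^2$.

The copy also contains an occurrence of $\eta$ that starts in row $i+7p^2$. By Proposition~\ref{turn}, this provides a vertical strip $V$ with $d(H_{i+7p^2},V)\geq1$. If another copy of $\mathbf w$ follows immediately, the colour of its vertical strip is $\col(V)+\|\mathbf w\|=\col(V)+1$. So the vertical strips provided by an occurrence of $\sigma$ take every colour.

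Choose one copy of $\mathbf w$ in each of the $m$ occurrences of $\sigma$, starting in rows $i_1<\cdots<i_m$. Choose the last copy so that its vertical strip $V$ has the colour of $V_1$. Put $D_0=H_1$, and $D_k=H_{i_k+7p^2}$ for $1\leq k\leq m$.

For each $k\geq1$, take $s<p^2$ such that $H_{i_k+7s}$ has the colour of $D_{k-1}$. The row of $D_{k-1}$ is at most $i_k$, so $d(D_{k-1},H_{i_k+7s})\geq1$ by Corollary~\ref{rules}(iii). Then \eqref{step} and Corollary~\ref{rules}(i) give $d(D_{k-1},D_k)\geq2$. Applying Corollary~\ref{rules}(i) again, we obtain $d(H_1,D_m)\geq2^m$.

Finally, $d(D_m,V)\geq1$, and $d(V,V_1)\geq1$ by Corollary~\ref{rules}(iv). So $d(D_m,V_1)\geq1$ by Corollary~\ref{rules}(ii). The strip $V_1$ lies in rows of length $1$, hence below $D_m$. Thus $d(H_1,V_1)\geq2^m$ by Corollary~\ref{rules}(i), and Proposition~\ref{transfer} applies.
\end{proof}

\subsection{An upper bound}

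We shall use the formula of Hardy and Ramanujan \cite{HR} in the form
\begin{equation}\label{HR}
P(r)=\frac{e^{\pi\sqrt{2r/3}}}{4\sqrt3\,r}\big(1+O(r^{-1/2})\big).
\end{equation}

\begin{Proposition}\label{upper}
Let $p$ be odd. There is a constant $C$, depending only on $p$, such that $\dim\Ext^{p-2}_{\kk\Sy_r}(\Sp(\lambda),\Sp(\lambda))\leq e^{C\sqrt r}$ for every partition $\lambda$ of $r$.
\end{Proposition}

\begin{proof}
The quotient $M(\lambda)/\Sp(\lambda)$ is filtered by Specht modules $\Sp(\nu)$ with $\nu\vartriangleright\lambda$ \cite[\S17]{J}. Apply this to $\lambda'$, dualise and twist by $\sgn$. We obtain a surjection $M(\lambda')\otimes\sgn\to\Sp(\lambda)$ whose kernel is filtered by Specht modules $\Sp(\mu)$ with $\mu\vartriangleleft\lambda$. By \eqref{vanish} and the long exact sequences, both of the maps
\[
\Ext^{p-2}(\Sp(\lambda),\Sp(\lambda))\to\Ext^{p-2}(\Sp(\lambda),M(\lambda))\to\Ext^{p-2}(M(\lambda')\otimes\sgn,M(\lambda))
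\]
are injective. The last group is $\mathrm H^{p-2}(\Sy_r,\bM(\lambda,\lambda'))$. By \eqref{shapiro}, Lemma~\ref{coh} and the K\"unneth formula, its dimension is the number of $A\in\Tab(\lambda,\lambda')$ that have one entry in $\{p,p+1\}$ and all other entries in $\{0,1\}$. We now count these matrices.

A \emph{hole} of $A$ is a node of $\lambda$ at which $A$ vanishes. An \emph{excess} is a position outside $\lambda$ at which $A$ does not vanish. The matrix is determined by its holes, its excesses, and the position and value of its large entry. There are at most $2r^2$ choices for the last of these data.

Suppose that $\lambda_{k+1}\leq l\leq\lambda_k$, where $\lambda_0=\infty$. Then
\[
\sum_{i\leq k,\;j\leq l}a_{ij}-\sum_{i>k,\;j>l}a_{ij}=\sum_{i\leq k}\lambda_i+\sum_{j\leq l}\lambda'_j-r=kl .
\]
Hence the region $i\leq k$, $j\leq l$ contains at most $p$ holes, and the region $i>k$, $j>l$ contains at most $p$ excesses. In particular, the rows of any given length contain at most $p$ holes and at most $p$ excesses in total. The same is true of the columns.

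Let $m_l$ be the multiplicity of the part $l$ in $\lambda$. The multiset of row indices of the holes can then be chosen in at most $\prod_l(m_l+1)^p$ ways. The product $\prod_l(m_l+1)$ counts the partitions formed from some of the parts of $\lambda$, so it is at most $\sum_{s\leq r}P(s)=e^{O(\sqrt r)}$. The same bound holds for the column indices, and for the excesses. Since $\lambda$ has at most $\sqrt{2r}$ distinct parts, there are at most $p\sqrt{2r}$ holes and at most $p\sqrt{2r}$ excesses.

It remains to pair the row indices with the column indices. Place the holes column by column, from right to left. A hole in column $j$ needs an unused row index $i\leq\lambda'_j$. All such indices belong to holes in the region determined by $(k,l)=(\lambda'_j,j)$, so there are at most $p$ choices. Similarly, place the excesses from left to right. An excess in column $j$ needs an unused row index $i>\lambda'_j$, and taking $(k,l)=(\lambda'_j,j-1)$ shows that there are at most $p$ choices. So there are at most $p^{2p\sqrt{2r}}$ pairings, and the total count is $e^{O(\sqrt r)}$.
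\end{proof}

\subsection{Almost all partitions}

The following lemma is a routine use of Fristedt's conditioning device \cite{F}.

\begin{Lemma}\label{random}
Let $\tau$ be a fixed non-empty partition. There is a constant $c_0>0$ such that, for large $r$, the partitions of $r$ with fewer than $c_0\sqrt r$ disjoint occurrences of $\tau$ form a proportion at most $e^{-c_0\sqrt r}$ of all partitions of $r$.
\end{Lemma}

\begin{proof}
Put $y=\pi/\sqrt{6r}$ and $q=e^{-y}$. Choose a random partition whose multiplicities $m_1,m_2,\ldots$ are independent, with $\Pr(m_j=k)=(1-q^j)q^{jk}$. Every partition of $r$ has the same probability $q^r\prod_j(1-q^j)$. We have
\[
-\sum_{j\geq1}\log(1-q^j)=\sum_{k\geq1}\frac1{k(e^{ky}-1)}\leq\frac{\pi^2}{6y},
\]
so this probability is at least $e^{-\pi\sqrt{2r/3}}$. By \eqref{HR}, the random partition has size $r$ with probability at least $1/(8r)$ when $r$ is large.

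Choose $\lfloor\sqrt r/(2\tau_1+2)\rfloor$ disjoint intervals of integers $\{t,t+1,\ldots,t+\tau_1\}$ inside $[\sqrt r,2\sqrt r]$. For each of them, consider the event that $m_t\geq1$ and that $m_{t+j}$ equals the multiplicity of $j$ in $\tau$ for $1\leq j\leq\tau_1$. These events are independent. Their probabilities are bounded below by a positive constant depending only on $\tau$, because $e^{-2\pi/\sqrt6}\leq q^j\leq e^{-\pi/\sqrt6}$ for $j\in[\sqrt r,2\sqrt r]$. Each event that takes place gives an occurrence of $\tau$, and these occurrences are disjoint.

By Chernoff's bound, there is $c_1>0$ such that fewer than $c_1\sqrt r$ of the events take place with probability at most $e^{-c_1\sqrt r}$. Conditioning on the size being $r$ gives the uniform distribution, and multiplies this bound by at most $8r$. So we may take $c_0=c_1/2$.
\end{proof}

\begin{Theorem}\label{main}
For each prime $p$ there are positive constants $c$ and $C$ with the following properties.
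\begin{enumerate}
\item If $p=2$, then for all but a proportion $O(r^{-1/2})$ of the partitions $\lambda$ of $r$,
\[
\dim\End_{\kk\Sy_r}(\Sp(\lambda))\geq e^{c\sqrt r}.
\]
\item If $p$ is odd, then for all but a proportion $O(r^{-1/2})$ of the partitions $\lambda$ of $r$,
\[
e^{c\sqrt r}\leq\dim\Ext^{p-2}_{\kk\Sy_r}(\Sp(\lambda),\Sp(\lambda))\leq e^{C\sqrt r}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Exactly $P(r-p)$ partitions of $r$ satisfy $\lambda_1-\lambda_2\geq p$, and the same number satisfy $\lambda'_1-\lambda'_2\geq p$. By \eqref{HR}, we have $P(r-p)/P(r)=1-O(r^{-1/2})$. Now apply Lemma~\ref{random} with $\tau=\sigma$. It follows that all but a proportion $O(r^{-1/2})$ of the partitions of $r$ satisfy the hypotheses of Proposition~\ref{lower} with $m\geq c_0\sqrt r$. This gives both lower bounds, with $c=c_0\log2$. The upper bound is Proposition~\ref{upper}.
\end{proof}

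\end{document}
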